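\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\overline\varepsilon}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\QED}{\hfill$\square$\goodbreak\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Embedded loops of almost constant curvature\\ in the hyperbolic plane, by shooting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Musina and Zuddas proved that, for $k>1$ and $K\in C^1(\HH^2)$, a stable critical point of a
Melnikov function produces embedded loops in $\HH^2$ of geodesic curvature $k+\eps K$, for all
small $\eps$. We give a short proof of their theorem, based on a first order
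differential equation in the plane and on one identity for its action.
\end{abstract}

\section{Introduction}

On an oriented Riemannian surface $(\Sigma,g)$, write $\nabla^\Sigma$ for the Levi-Civita
connection and $i$ for the positive rotation by a right angle in each tangent plane. Given
$K:\Sigma\to\R$, a {\em $K$-loop} is a curve $u\in C^2(\Sp^1,\Sigma)$ with nowhere vanishing
derivative, such that
\begin{equation}
\label{eq:loop}
\frac{\langle\nabla^\Sigma_{u'}u',iu'\rangle_g}{|u'|_g^3}=K(u).
\end{equation}
The left-hand side is the geodesic curvature of $u$. The loop is {\em embedded} if it is injective.

Run at unit speed, $K$-loops are the periodic motions of a charge in the magnetic field $K$.
The question of their existence goes back to Arnol'd \cite{A1}. We refer to \cite{G1,G2,S} for compact
surfaces and to \cite{CC} for the Euclidean plane.

\medskip

Here $\Sigma$ is the hyperbolic plane $\HH^2$, in the half-plane model. For a constant $k>1$ put
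$$
\rho_k=\frac12\ln\frac{k+1}{k-1}\,,\qquad R_k=\sinh\rho_k=\frac1k\cosh\rho_k=\frac{1}{\sqrt{k^2-1}}\,.
$$
The boundary of the hyperbolic disk $D^\HH_{\rho_k}(z)$ of center $z=(z_1,z_2)$ and radius $\rho_k$
has curvature $k$. As in \cite{MZ}, we parameterize it by
\begin{equation}
\label{eq:omega}
\omega_z=(z_1,0)+z_2\,\omega\,,\qquad \omega(e^{it})=\frac{1}{k-\sin t}\Big(\cos t\,,\frac1{R_k}\Big).
\end{equation}
Musina and Zuddas \cite{MZ} asked which of these circles persist when $k$ is replaced by
$k+\eps K$. Their answer involves the Melnikov function
$$
F^K_k(z)=\int_{D^\HH_{\rho_k}(z)}K\,dV_\HH
$$
and the following notion, see also \cite[Chapter 2]{AM}.

\bigskip\noindent
{\bf Definition.}
{\em A function $F\in C^1(\HH^2)$ has a stable critical point in the open set $A\Subset\HH^2$ if,
for some $r>0$, every $G\in C^1(\overline A)$ with $\|G-F\|_{C^1(\overline A)}<r$
has a critical point in $A$.}

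\bigskip

Strict local extrema and nondegenerate critical points are the simplest examples.
Our purpose is to give a new proof of the main result in \cite{MZ}.

\begin{Theorem}[Musina--Zuddas]
\label{T:main}
Let $k>1$, $K\in C^1(\HH^2)$, and suppose that $F^K_k$ has a stable critical point in an open set
$A\Subset\HH^2$. For all sufficiently small $|\eps|$ there is an embedded $(k+\eps K)$-loop $u^\eps$,
of constant hyperbolic speed, and the family $(u^\eps)$ has the following properties.
\begin{itemize}
\item[$i)$] From every sequence $\eps_h\to0$ one can extract a subsequence along which
$u^{\eps_h}\to\omega_{z_0}$ in $C^2(\Sp^1,\HH^2)$, for some critical point $z_0\in\overline A$ of $F^K_k$.
\item[$ii)$] If $F^K_k$ has only one critical point $z_0$ in $\overline A$, then $u^\eps\to\omega_{z_0}$
in $C^2(\Sp^1,\HH^2)$ as $\eps\to0$.
\end{itemize}
\end{Theorem}

The proof in \cite{MZ}, the only one known to us, is a Lyapunov--Schmidt reduction in
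$C^2(\Sp^1,\HH^2)$ in the style of Ambrosetti and Badiale \cite{AB}. It classifies the unperturbed
solutions, computes and inverts the linearized operator, applies the implicit function theorem with
three Lagrange multipliers, and estimates the reduced energy. The same scheme was later
used on the sphere \cite{MZ2} and for surfaces in $\HH^3$ \cite{CM}.

We need none of these steps. We parameterize curves by the Euclidean angle $\theta$ of their tangent.
Then \eqref{eq:loop} becomes a first order equation in the plane, the period is $2\pi$ for every $\eps$,
and closed solutions are automatically embedded. We shoot from the lowest point of $\omega_z$, and we
have to choose $z$ so that the resulting arc closes up. Degree theory alone does not suffice, because a stable
critical point may carry no degree (take for $A$ an annulus around a circle of maxima).
We use instead the action $E(\eps,z)$ of the arc, corrected by a boundary term. A single computation,
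in Lemma \ref{L:identity}, shows both that critical points of $E(\eps,\cdot)$ give closed arcs, and that
$E(\eps,\cdot)=E(0,\cdot)-\eps F^K_k+o(\eps)$ in $C^1$.

The ideas behind this argument are classical. The function $E$ is a generating function for the period map,
in the tradition of Poincar\'e, see \cite[Chapter 9 and Appendix 9]{A2}. Reductions to a function on the space of
unperturbed periodic orbits are due to Moser \cite{Mo}, Weinstein \cite{W} and Bottkol \cite{Bo}.
The closest precedent is the work of Ginzburg \cite{G1}, who found closed orbits in strong magnetic fields
as critical points of a function on the surface, built from the action of almost closed orbits.
That method, with the tangent angle as time, is also used by Asselle and Benedetti \cite{AsB},
after putting the system in normal form. Our contribution is an explicit version of it in the half-plane,
which needs no normal form and only one derivative of $K$. The last step, in which stability is
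applied to the reduced function, is the same as in \cite{MZ}.

Apart from calculus, we only use the differentiable dependence of solutions of ordinary
differential equations on their data. An appendix treats loops in $\R^2$.

\section{Notation and preliminaries}

We identify $\R^2$ with $\mathbb C$. The symbols $\cdot$, $|\cdot|$ and $\nabla$ are Euclidean, and
$e_1=(1,0)$, $e_2=(0,1)$. The notation $A\Subset B$ means that $\overline A$ is compact and contained in $B$.

\paragraph{The half-plane model}~\\
The metric on $\HH^2=\{(x,y)\in\R^2~|~y>0\}$ is $y^{-2}(dx^2+dy^2)$, so that $dV_\HH=y^{-2}dx\,dy$.
The disk $D^\HH_\rho(z)$ is the Euclidean disk with center $(z_1,z_2\cosh\rho)$ and radius $z_2\sinh\rho$.
Along a regular curve $u=(x,y)$ one has $\nabla^\HH_{u'}u'=u''-y^{-1}(y'u'-x'\,iu')$. Hence the
geodesic curvature of $u$ is
\begin{equation}
\label{eq:curvature}
y\,\frac{u''\cdot iu'}{|u'|^3}+\frac{x'}{|u'|}\,.
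\end{equation}

\paragraph{Constant speed}~\\
Let $u=(x,y):\R\to\HH^2$ be regular, $2\pi$-periodic and of class $C^2$. We define its constant speed
reparameterization $\widehat u\in C^2(\Sp^1,\HH^2)$ by
$$
\widehat u\big(-ie^{i\sigma(\theta)}\big)=u(\theta)\,,\qquad
\sigma(\theta)=2\pi\Big(\int_0^{2\pi}\frac{|u'|}{y}\Big)^{-1}\int_0^\theta\frac{|u'|}{y}\,.
$$
It has the same curvature as $u$, and $\widehat u(-i)=u(0)$. The diffeomorphism $\sigma$ depends continuously
on $u$ in the $C^2$ topology, and $\sigma'>0$. By the chain rule, the same continuity holds for $\sigma^{-1}$
and for $\widehat u$.

\paragraph{Cauchy problems}~\\
We use the following standard theorem \cite[Chapter V]{H}. Let $V(\theta,u,\eps)$ be of class $C^1$ on an
open subset of $\R\times\R^2\times\R$. Then the problem $u'=V(\theta,u,\eps)$, $u(0)=a$ has a unique maximal
solution. As a function of $(\theta,\eps,a)$, this solution is defined on an open set and is of class $C^1$.

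\subsection{The tangent angle as a parameter}

For $k>1$ and $K\in C^1(\HH^2)$ we consider the equation
\begin{equation}
\tag{$\mathcal P_\eps$}
\label{eq:P}
u'(\theta)=\frac{y}{k+\eps K(u)-\cos\theta}\;e^{i\theta}\,,\qquad u=(x,y),
\end{equation}
in the region of $\HH^2$ where $k+\eps K>1$.

\begin{Lemma}
\label{L:closed}
Let $u$ solve \eqref{eq:P} on $[0,2\pi]$, with $u(2\pi)=u(0)$. Extend $u$ periodically. Then $\widehat u$ is an
embedded $(k+\eps K)$-loop.
\end{Lemma}

\proof
The right-hand side of \eqref{eq:P} is of class $C^1$ and $2\pi$-periodic in $\theta$. Thus the
extension solves \eqref{eq:P} on $\R$ and is of class $C^2$. We have $u'=|u'|e^{i\theta}\neq0$, whence
$u''\cdot iu'=|u'|^2$. By \eqref{eq:curvature}, the curvature of $u$ is $y/|u'|+\cos\theta=k+\eps K(u)$.

Two distinct points of $\R/2\pi\mathbb Z$ have representatives $a<b\le a+\pi$. With $m=(a+b)/2$ we get
$$
\big(u(b)-u(a)\big)\cdot e^{im}=\int_a^b|u'|\cos(\theta-m)\,d\theta>0,
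$$
so $\widehat u$ is injective.
\QED

\section{The unperturbed problem}

For $z\in\HH^2$ let
\begin{equation}
\label{eq:circle}
c_z(\theta)=\big(z_1+R_kz_2\sin\theta\,,\;R_kz_2(k-\cos\theta)\big).
\end{equation}
Since $c_z'=R_kz_2e^{i\theta}$, this curve solves \eqref{eq:P} with $\eps=0$. It runs counterclockwise along
$\partial D^\HH_{\rho_k}(z)$, starting from the lowest point. Moreover
\begin{equation}
\label{eq:hat}
\widehat{c_z}=\omega_z\,.
\end{equation}
To see this it is enough to take $z=e_2$, because $u\mapsto z_1e_1+z_2u$ is an isometry.
From \eqref{eq:omega} one finds
$$
\frac{d}{dt}\,\omega(e^{it})=\frac{\big(1-k\sin t\,,\;R_k^{-1}\cos t\big)}{(k-\sin t)^2}
=\omega_2\;i(\omega-kR_ke_2)\,,\qquad \omega(-i)=R_k(k-1)e_2=c_{e_2}(0),
$$
where $\omega_2$ is the second component of $\omega$.
Hence $\omega$ moves counterclockwise on the circle $|u-kR_ke_2|=R_k$, with constant hyperbolic speed $R_k$.
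It makes exactly one turn, as $\omega_2$ is minimal only at $-i$. This proves \eqref{eq:hat}.

\section{The perturbed problem}

Let $k$, $K$ and $A$ be as in Theorem \ref{T:main}. Fix an open set $\Omega$ with $A\Subset\Omega\Subset\HH^2$,
and an open rectangle $\mathcal R\Subset\HH^2$ containing all the circles $c_z$, $z\in\overline\Omega$.
Choose $\beps>0$ so that
\begin{equation}
\label{eq:rectangle}
k+\eps K>1\quad\text{on $\mathcal R$, for $|\eps|<\beps$.}
\end{equation}
Let $u_{\eps,z}$ be the solution to \eqref{eq:P} in $\mathcal R$ with
$$
u_{\eps,z}(0)=c_z(0).
$$
Thus $u_{0,z}=c_z$. Since $\overline\Omega$ is compact, the theorem on Cauchy problems allows us to decrease $\beps$ so that
$u_{\eps,z}:[0,2\pi]\to\mathcal R$ is defined whenever $|\eps|<\beps$ and $z\in\Omega$.
The same theorem shows that $u_{\eps,z}(\theta)$ is a $C^1$ function of $(\theta,\eps,z)$, and then so is $u'_{\eps,z}(\theta)$, by \eqref{eq:P}.
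In particular, derivatives in $\eps$ and $z$ commute with the derivative in $\theta$, and
the map $(\eps,z)\mapsto u_{\eps,z}$ is continuous with values in $C^2([0,2\pi],\R^2)$.

\subsection{Finite dimensional reduction}

We introduce the $C^1$ functions
$$
N(x,y)=\int_1^y\frac{K(x,t)}{t^2}\,dt\,,\qquad
\Pi(\theta,\eps,x,y)=\frac{\cos\theta-k}{y}+\eps N(x,y),
$$
and denote their partial derivatives by subscripts. We have $\Pi_y=y^{-2}(k+\eps K-\cos\theta)$, so that
equation \eqref{eq:P} can be written as
\begin{equation}
\label{eq:system}
\Pi_y\,x'=\frac{\cos\theta}{y}\,,\qquad \Pi_y\,y'=\frac{\sin\theta}{y}=-\Pi_\theta\,.
\end{equation}
From now on $u=(x,y)$ stands for $u_{\eps,z}$, and $p(\theta)=\Pi(\theta,\eps,u(\theta))$. Put
$$
X=x(2\pi)-x(0)\,,\qquad P=p(2\pi)-p(0)\,,\qquad q=p(2\pi)\,,
$$
$$
E=\int_0^{2\pi}\big(p\,x'-\cos\theta\,\ln y\big)\,d\theta-qX\,.
$$
All four are $C^1$ functions of $(\eps,z)\in(-\beps,\beps)\times\Omega$. For $\eps=0$, formula \eqref{eq:circle} gives
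\begin{equation}
\label{eq:zero}
X(0,z)=P(0,z)=0\,,\qquad q(0,z)=-\frac1{R_kz_2}\,.
\end{equation}

\begin{Remark}
\rm
Although we shall not use this, $E$ has a simple meaning when $u$ is closed. Integration by parts and
Green's formula show that it is the hyperbolic length of $u$ minus the integral of $(k+\eps K)\,dV_\HH$ over the
enclosed region.
\end{Remark}

\begin{Lemma}
\label{L:identity}
On $(-\beps,\beps)\times\Omega$ we have
\begin{equation}
\label{eq:dE}
\nabla_zE=P\,e_1-X\,\nabla_zq\,,\qquad
\partial_\eps E=\int_0^{2\pi}N(u)\,x'\,d\theta-X\,\partial_\eps q\,.
\end{equation}
\end{Lemma}

\proof
Let $\delta$ be any of the derivatives $\partial_\eps$, $\partial_{z_1}$, $\partial_{z_2}$.
The second equation in \eqref{eq:system} gives $p'=\Pi_xx'$. Using the first one as well, we find
$$
x'\,\delta p=x'\big(\Pi_x\,\delta x+\Pi_y\,\delta y+N\,\delta\eps\big)
=p'\,\delta x+\frac{\cos\theta}{y}\,\delta y+Nx'\,\delta\eps\,.
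$$
Therefore
$$
\delta\big(p\,x'-\cos\theta\,\ln y\big)=(p\,\delta x)'+Nx'\,\delta\eps\,.
$$
We integrate over $[0,2\pi]$ and subtract $\delta(qX)$. Since $x(0)=z_1$, the boundary term is
$\big[p\,\delta x\big]_0^{2\pi}=q\,\delta X+P\,\delta z_1$. We obtain
$$
\delta E=P\,\delta z_1-X\,\delta q+\delta\eps\int_0^{2\pi}N(u)\,x'\,d\theta\,,
$$
which is \eqref{eq:dE}.
\QED

\begin{Lemma}
\label{L:reduction}
For $0<|\eps|<\beps$ and $z\in\Omega$ let $G_\eps(z)=\eps^{-1}\big(E(0,z)-E(\eps,z)\big)$. Then:
\begin{itemize}
\item[$i)$] $G_\eps\to F^K_k$ in $C^1(\overline A)$ as $\eps\to0$;
\item[$ii)$] if $|\eps|$ is small enough, then $u_{\eps,z}(2\pi)=u_{\eps,z}(0)$ at every critical point
$z\in\overline A$ of $G_\eps$.
\end{itemize}
\end{Lemma}

\proof
By \eqref{eq:zero} and \eqref{eq:dE} we have $\nabla_zE(0,z)=0$, and thus
\begin{equation}
\label{eq:gradG}
\nabla G_\eps=\frac{X}{\eps}\,\nabla_zq-\frac{P}{\eps}\,e_1\,.
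\end{equation}
The same formulae, together with Green's formula and $N_y=y^{-2}K$, give
$$
\partial_\eps E(0,z)=\oint_{c_z}N\,dx=-\int_{D^\HH_{\rho_k}(z)}N_y\,dx\,dy=-F^K_k(z).
$$
For any $C^1$ function $f(\eps,z)$, the quotient $\eps^{-1}(f(\eps,\cdot)-f(0,\cdot))$ converges to
$\partial_\eps f(0,\cdot)$ locally uniformly. Taking $f=E$, we see that $G_\eps\to F^K_k$ locally uniformly in $\Omega$.
Taking $f=X$ and $f=P$, and recalling that $\nabla_zq$ is continuous, we see from \eqref{eq:gradG} that
$\nabla G_\eps$ converges locally uniformly as well. Its limit must then be $\nabla F^K_k$, and $i)$ follows.

To prove $ii)$, notice that $\partial_{z_2}q(0,z)>0$ by \eqref{eq:zero}. Hence $\partial_{z_2}q(\eps,\cdot)>0$ on $\overline A$
for small $|\eps|$. At a critical point $z\in\overline A$ of $G_\eps$, the second component of \eqref{eq:gradG} gives $X=0$, and then
the first one gives $P=0$. Thus $x(2\pi)=x(0)=z_1$ and, as $\Pi$ is $2\pi$-periodic in $\theta$,
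$$
\Pi\big(0,\eps,z_1,y(2\pi)\big)=\Pi\big(0,\eps,z_1,y(0)\big).
$$
The vertical segment joining $u(0)$ to $u(2\pi)$ lies in $\mathcal R$, where $\Pi_y>0$ by \eqref{eq:rectangle}.
We conclude that $y(2\pi)=y(0)$.
\QED

\subsection{Existence of loops}

\noindent{\bf Proof of Theorem \ref{T:main}.}
Put $G_0=F^K_k$. By $i)$ in Lemma \ref{L:reduction} and the stability assumption, $G_\eps$ has a critical
point $z^\eps\in A$ for all small $|\eps|$. The arc $u_{\eps,z^\eps}$ is closed: for $\eps\neq0$ this is
$ii)$ in Lemma \ref{L:reduction}, and for $\eps=0$ the arc is a circle. By Lemma \ref{L:closed},
$$
u^\eps:=\widehat{u_{\eps,z^\eps}}
$$
is an embedded $(k+\eps K)$-loop, and it has constant speed.

Now let $\eps_h\to0$. Along a subsequence, $z^{\eps_h}\to z_0\in\overline A$. Since $\nabla G_{\eps_h}\to\nabla F^K_k$ uniformly
on $\overline A$, the point $z_0$ is critical for $F^K_k$. Continuous dependence gives
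$u_{\eps_h,z^{\eps_h}}\to c_{z_0}$ in $C^2$, and therefore $u^{\eps_h}\to\widehat{c_{z_0}}=\omega_{z_0}$ in
$C^2(\Sp^1,\HH^2)$, by \eqref{eq:hat}. This proves $i)$. If the critical point is unique, then all
these subsequences have the same limit, and $ii)$ follows.
\QED

\appendix

\section{Loops in the Euclidean plane}

The same proof gives the flat analogue of Theorem \ref{T:main}, compare with \cite[Appendix A]{MZ}.

\begin{Theorem}
Let $k>0$ and $K\in C^1(\R^2)$. Theorem \ref{T:main} holds with the Euclidean plane in place of $\HH^2$, and with
$$
F^K_k(z)=\int_{|u-z|<1/k}K(u)\,du\,,\qquad \omega_z(e^{it})=z+\frac1k\,e^{it}.
$$
\end{Theorem}

\proof
Replace \eqref{eq:P} by $u'=(k+\eps K(u))^{-1}e^{i\theta}$, in the region where $k+\eps K>0$. Its solutions have
Euclidean curvature $1/|u'|=k+\eps K(u)$, so Lemma \ref{L:closed} still holds, with $\widehat u$ defined through Euclidean
arc length. The unperturbed solutions $c_z(\theta)=z-ie^{i\theta}/k$ satisfy $\widehat{c_z}=\omega_z$. Take
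$$
N=\int_0^yK(x,t)\,dt\,,\qquad \Pi=\cos\theta+ky+\eps N\,,\qquad
E=\int_0^{2\pi}(p\,x'-y\cos\theta)\,d\theta-qX\,.
$$
The equation reads $\Pi_yx'=\cos\theta$, $\Pi_yy'=-\Pi_\theta$, and the computation in Lemma \ref{L:identity}
gives \eqref{eq:dE} again. Finally $N_y=K$, $\Pi_y=k+\eps K>0$ and $q(0,z)=kz_2$, so that
$\partial_{z_2}q(0,z)>0$. The proofs of Lemma \ref{L:reduction} and of Theorem \ref{T:main} now apply unchanged.
\QED

\end{document}
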